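\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\pd}{pd}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Nh}{\mathcal{N}}
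\newcommand{\Th}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Higher Brown representability and phantom maps]{Higher Brown representability and phantom maps in $\A^1$-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a noetherian scheme whose largest residue field has cardinality $\aleph_n$. Consider cohomology theories on compact motivic spectra over $S$ with values in $(m-1)$-types. We show that all of them are representable if and only if $m\ge n$, that all morphisms between representable ones are representable if and only if $m\ge n+1$, and that the ideal of phantom maps has nilpotence degree exactly $n+2$. The same holds after localization or completion at any prime.
\end{abstract}

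\maketitle

\section{Introduction}\label{intro}

Let $S$ be a non-empty quasi-compact and quasi-separated scheme with finitely many irreducible components, for instance a noetherian one, and let $\SH(S)$ be the $\infty$-category of motivic spectra over $S$. For $S$ noetherian of finite dimension with $Sm/S$ countable, the homotopy category of compact objects of $\SH(S)$ is countable. This was stated by V.~Voevodsky \cite[Proposition 5.5]{voevodsky} and proved by N.~Naumann and M.~Spitzweck \cite[Theorem 1]{ns}. By \cite{neeman} it has three consequences: cohomological functors on compact objects are representable, so are their natural transformations, and any two phantom maps compose to zero. The hypothesis excludes bases such as $\C$, $\mathbb{R}$ and $\Z_p$. We determine what replaces the three consequences for every $S$.

The answer is that each additional aleph costs exactly one level of homotopy coherence. Let $\Th$ be a compactly generated stable $\infty$-category, $\Th^c$ its subcategory of compact objects and $m\ge 1$. A {\em cohomology theory of order $m$} is a functor $F$ from $(\Th^c)^{op}$ to spectra with homotopy in degrees $0,\ldots,m-1$ which preserves finite products and such that, for every cofibre sequence $C'\to C\to C''$, the map
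\[ F(C'')\to\fib(F(C)\to F(C')) \]
is bijective on $\pi_i$ for $0\le i<m-1$ and surjective on $\pi_{m-1}$. Theories of order $1$ are the usual cohomological functors, and theories of order $2$ take values in Picard groupoids. Write $\Coh_m(\Th)$ for the homotopy category of theories of order $m$. Truncating mapping spectra gives a functor
\[ \nu_m:\Ho(\Th)\to\Coh_m(\Th),\qquad E\mapsto\tau_{[0,m-1]}\map(-,E). \]

Let $\kappa(S)$ be the maximum of $\aleph_0$ and the cardinalities of the residue fields at the generic points of $S$. Put $n(S):=n$ if $\kappa(S)=\aleph_n$ with $n$ finite, and $n(S):=\infty$ if $\kappa(S)\ge\aleph_\omega$.

\begin{theorem}\label{1}
Let $\ell$ be any prime and let $\Th$ be $\SH(S)$, its localization $\SH(S)_{(\ell)}$ or its completion $\SH(S)^\wedge_\ell$. If $n(S)\ge 1$, we also allow $\Th=\SH(S)_\Q$. Then, for all $m\ge 1$:
\begin{itemize}
\item[i)] $\nu_m$ is essentially surjective if and only if $m\ge n(S)$.
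\item[ii)] $\nu_m$ is full if and only if it is injective on isomorphism classes, if and only if $m\ge n(S)+1$.
\item[iii)] $\nu_m$ is faithful if and only if $m\ge n(S)+2$.
\end{itemize}
\end{theorem}

The representability theorem of \cite{ns} is the case $m=1$, $n(S)=0$ of i) and ii). The case $m=n(S)=1$ of i) follows from a count of compact objects and a theorem of A.~Beligiannis \cite[Remark 11.12]{bel}. Assuming the continuum hypothesis, F.~Muro and O.~Ravent\'os \cite{mr} prove a variant of that case for $\aleph_1$-compact motivic spectra. In the negative direction, J.~D.~Christensen, B.~Keller and A.~Neeman \cite{ckn} found non-representable cohomological functors for derived categories of rings, including free algebras. D.~Benson \cite{benson} found non-zero composites of two phantom maps in modular representation theory, and I.~Bird \cite{bird} studies how Brown representability passes along functors. We know of no published negative result for $\SH(S)$.

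In Section \ref{model} we set up a presheaf model for theories of order $m$ and prove the formal parts of Theorem \ref{1}. Recall that a map is {\em phantom} if it vanishes on every compact object mapping to its source. The kernel of $\nu_m$ turns out to be the class $\Ph^m$ of composites of $m$ phantom maps, so iii) is part of the following result.

\begin{theorem}\label{2}
Let $\Th$ be as in Theorem \ref{1}. If $n=n(S)$ is finite, then $\Ph^{n+1}\neq 0$, $\Ph^{n+2}=0$ and $\Th$ has pure global dimension $n+1$. If $n(S)=\infty$, then $\bigcap_r\Ph^r\neq 0$.
\end{theorem}

Section \ref{geometric} constructs large families of independent maps between compact motivic spectra. Rationally, units of the base field will do. They are useless modulo $\ell$ over $\C$, and indeed rigidity \cite{ro} makes all groups of maps between compact objects of $\SH(\C)^\wedge_\ell$ countable. We use generic surfaces in $\Pa^3$ instead. From these families, Section \ref{negative} derives the lower bounds in the following form.

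\begin{theorem}\label{3}
Let $k$ be an uncountable field with algebraic closure $K$, let $n=n(\Spec(k))$ and let $\Lambda$ be any prime field. Assume that the motive functor $\SH(k)\to\DM(K,\Lambda)$ factors through a compactly generated stable $\infty$-category $\Th$ by colimit preserving functors. Then in $\Th$ we have $\Ph^{n+1}\neq 0$ if $n$ is finite and $\bigcap_r\Ph^r\ne 0$ if $n=\infty$. Moreover, $\nu_m$ is not essentially surjective for $1\le m<n$.
\end{theorem}

This applies, for example, to $\DM(k,\Z)$ and $\DM(k,\Lambda)$. Section \ref{motivic} completes the proofs of Theorems \ref{1} and \ref{2}.

We end by spelling out the case of $\SH(\C)^\wedge_\ell$. It contains non-isomorphic objects which represent the same cohomological functor on compact objects. For every $m\ge 1$, the inequality $2^{\aleph_0}\le\aleph_m$ is equivalent to the representability of all theories of order $m$, and also to $\Ph^{m+2}=0$.

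\subsection*{Acknowledgements}
The definition of a theory of order $m$ adapts to compact objects the axioms of H.~K.~Nguyen, G.~Raptis and C.~Schrade \cite{nrs}. Proposition \ref{upper} is a form of Goerss--Hopkins obstruction theory as developed in \cite{pv,pp}, and the resolutions we use are those of \cite{christensen}. Proposition \ref{notfull} extends an argument of \cite{neeman}, and the use of a hereditary ring in Theorem \ref{nonrep} is modelled on \cite{ckn}. The counting in Section \ref{negative} goes back to the characterization of the alephs by K.~Kuratowski and R.~Sikorski \cite{kuratowski,sikorski}. K.~Aoki \cite{aoki} uses the same kind of counting to produce non-zero cup products.

\section{A presheaf model for theories of order $m$}\label{model}

For a small additive $\infty$-category $\Nh$, let $\Dh(\Nh)$ be the stable $\infty$-category of finite product preserving functors from $\Nh^{op}$ to spectra, with the objectwise $t$-structure. The Yoneda embedding sends $\Nh$ to connective objects. Every additive functor from $\Nh$ to a presentable stable $\infty$-category extends uniquely to a colimit preserving functor on $\Dh(\Nh)$, see \cite[Proposition 5.5.8.15]{htt} and \cite[Section C.1.5]{sag}. We write $[-,-]$ for homotopy classes of maps.

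Let $\Th$ be a compactly generated stable $\infty$-category. The heart $\Ah$ of $\Dh(\Th^c)$ consists of the additive functors from $\Ho(\Th^c)^{op}$ to abelian groups. For $E\in\Th$ put $hE:=\map(-,E)\in\Dh(\Th^c)$ and denote its truncations by $h_{\ge a}E$ and $h_{[a,b]}E$. Thus $\nu_m=h_{[0,m-1]}$. We put $y:=\nu_1:\Th\to\Ah$. This functor is conservative, and $f$ is phantom if and only if $yf=0$. The {\em pure global dimension} of $\Th$ is the supremum of the projective dimensions $\pd(yE)$.

The functor $h_{\ge 0}$ extends the Yoneda embedding and preserves filtered colimits and sums. Writing $E$ as a filtered colimit of compact objects, we get
\begin{equation}\label{yoneda}
[h_{\ge a}E,h_{\ge a}E']=[h_{\ge a}E,hE']=[E,E'].
\end{equation}
Call $P\in\Th$ {\em pure projective} if it is a retract of a sum of compact objects. The objects $yP$ are exactly the projectives of $\Ah$, and for all $F\in\Dh(\Th^c)$
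\begin{equation}\label{proj}
[h_{\ge 0}P,F]=\Hom_\Ah(yP,\pi_0F).
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[i)] Each $\nu_mE$ is a theory of order $m$, and theories of order $m$ are closed under extensions in $\Dh(\Th^c)$.
\item[ii)] If $F$ is a theory of order $m$, then $\pi_0F$ is cohomological and $\pi_iF\cong\pi_0F\circ\Sigma^i$ for $0\le i<m$, naturally in $F$.
\item[iii)] The fibre of a $\pi_0$-surjective map of theories of order $m$ is a theory of order $m$.
\item[iv)] $\nu_m$ preserves those cofibre sequences whose connecting map is phantom.
\item[v)] A colimit preserving functor $\Phi:\Th\to\Th'$ of compactly generated stable $\infty$-categories preserves phantom maps. It induces a colimit preserving functor $\Phi_!:\Dh(\Th^c)\to\Dh(\Th'^c)$ with $\Phi_!h_{\ge a}\simeq h_{\ge a}\Phi$ and $\Phi_!\nu_m\simeq\nu_m\Phi$, compatibly with composition.
\end{itemize}
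\end{lemma}

\begin{proof}
Fix a cofibre sequence $C'\to C\to C''$ in $\Th^c$, and let $\Delta F$ be the fibre of $F(C'')\to\fib(F(C)\to F(C'))$. The functor $\Delta$ is exact, and the condition defining theories of order $m$ says that $\pi_i\Delta F=0$ for $-1\le i\le m-2$.

i) This condition is closed under extensions. Since $\Delta hE=0$, the spectrum $\Delta h_{\ge 0}E\simeq\Sigma^{-1}\Delta\tau_{\le -1}hE$ lives in degrees $\le -2$. The spectrum $\Delta h_{\ge m}E$ lives in degrees $\ge m-2$. So the cofibre $\Delta\nu_mE$ has no homotopy in degrees $-1,\ldots,m-2$.

ii) Both maps $\pi_0F(C'')\to\pi_0\fib(F(C)\to F(C'))\to\ker(\pi_0F(C)\to\pi_0F(C'))$ are onto, so $\pi_0F$ is cohomological. The sequence $C\to 0\to\Sigma C$ gives $\pi_iF(\Sigma C)\cong\pi_{i+1}F(C)$ for $0\le i\le m-2$.

iii) By ii), the given map $F_1\to F_2$ is onto on all homotopy groups, so its fibre lives in degrees $0,\ldots,m-1$. By the long exact sequence it suffices to see that $\pi_{m-1}\Delta F_1\to\pi_{m-1}\Delta F_2$ is onto. This holds because, again by ii),
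\[ \pi_{m-1}\Delta F_j=\ker(\pi_{m-1}F_j(C'')\to\pi_{m-1}F_j(C)) \]
is naturally a quotient of $\pi_{m-1}F_j(\Sigma C')$.

iv) The long exact homotopy sequence breaks into short exact sequences.

v) Let $f:E\to E'$ be phantom and write $E=\colim C_\alpha$, a filtered colimit of compact objects. A map from a compact object to $\Phi E$ factors through some $\Phi C_\alpha$, where $\Phi f$ vanishes. So $\Phi f$ is phantom. Let $\Phi_!$ be the extension of $C\mapsto h_{\ge 0}\Phi C$. Then $\Phi_!h_{\ge 0}\simeq h_{\ge 0}\Phi$, since both sides preserve filtered colimits. Now $h_{\ge a}=\Sigma^ah_{\ge 0}\Sigma^{-a}$, and $h_{\ge 1}\to h_{\ge 0}$ is the map $\Sigma h_{\ge 0}\Sigma^{-1}\to h_{\ge 0}$ which exists for every functor preserving zero objects. Hence $\Phi_!$ respects the maps $h_{\ge m}\to h_{\ge 0}$ and their cofibres.
\end{proof}

Let $f:E\to E'$ be phantom and $a\in\Z$. Then $h_{\ge a}f$ vanishes on $\pi_a$, so it lifts to a map
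\[ f^{(a)}:h_{\ge a}E\to h_{\ge a+1}E'. \]
The lift is unique up to homotopy because $[h_{\ge a}E,\Sigma^{-1}h_{[a,a]}E']=0$. By the five lemma its fibre is $h_{\ge a}\fib(f)$. Composing such lifts, a chain of $r$ phantom maps from $E$ to $E'$ yields a map $h_{\ge 0}E\to h_{\ge r}E'$.

A {\em resolution} of $E$ is a chain of phantom maps $E=E_0\to E_1\to\cdots$ such that the fibre of $E_s\to E_{s+1}$ is $\Sigma^sP_s$ with $P_s$ pure projective. The exact sequences
\begin{equation}\label{syz}
0\to y\Sigma^{-s-1}E_{s+1}\to yP_s\to y\Sigma^{-s}E_s\to 0
\end{equation}
splice to a projective resolution of $yE$. By \eqref{yoneda}, \eqref{proj} and induction on $s$, every projective resolution arises in this way. We write
\[ \rho_r:E\to E_r,\qquad\tilde\rho_r:h_{\ge 0}E\to h_{\ge r}E_r \]
for the composite of the first $r$ maps and for its lift. The fibre of $\tilde\rho_r$ is an iterated extension of the objects $\Sigma^sh_{\ge 0}P_s$ with $0\le s<r$.

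\begin{lemma}\label{kernel}
\begin{itemize}
\item[i)] Every map from $h_{\ge 0}E$ to an $r$-connective object factors through $\tilde\rho_r$. If $\pd(yE)<r$, every such map is null.
\item[ii)] A map $f:E\to E'$ satisfies $\nu_mf=0$ if and only if $f\in\Ph^m$.
\item[iii)] If $E$ is an iterated extension of $r$ pure projectives, then every map in $\Ph^r$ with source $E$ is null.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{proj}, the fibre of $\tilde\rho_r$ has no non-zero map to an $r$-connective object. If $\pd(yE)<r$, there is a resolution with $E_r=0$.

ii) We have $\nu_mf=0$ if and only if $h_{\ge 0}f$ lifts to $h_{\ge m}E'$. This is the case for $f\in\Ph^m$. Conversely, by i) and \eqref{yoneda}, a lift has the form $h_{\ge m}g\circ\tilde\rho_m$ for some $g:E_m\to E'$, and then $f=g\rho_m$.

iii) Choose a cofibre sequence $P\to E\to\bar E$ with $P$ pure projective and $\bar E$ an extension of $r-1$ pure projectives. The first phantom map vanishes on $P$, so it factors through $\bar E$. Conclude by induction.
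\end{proof}

\begin{prop}\label{upper}
Assume that every cohomological functor in $\Ah$ has projective dimension at most $n+1$. Then $\nu_m$ is faithful for $m\ge n+2$, full for $m\ge n+1$ and essentially surjective for $m\ge n$.
\end{prop}

\begin{proof}
Since $[\nu_mE,\nu_mE']=[h_{\ge 0}E,\nu_mE']$, there is an exact sequence
\[ [h_{\ge 0}E,h_{\ge m}E']\to[E,E']\to[\nu_mE,\nu_mE']\to[h_{\ge 0}E,\Sigma h_{\ge m}E']. \]
By Lemma \ref{kernel},\,i), the middle map is injective if $\pd(yE)<m$ and surjective if $\pd(yE)\le m$. This proves the first two claims.

For the third, we show by induction on $d$ that a theory $F$ of order $m$ with $d:=\pd(\pi_0F)\le m+1$ is representable. Choose an epimorphism $yP\to\pi_0F$ with $P$ pure projective, an isomorphism if $d=0$. By \eqref{proj} it comes from a map $\nu_mP\to F$. If $d=0$, this is an equivalence by Lemma \ref{basic},\,ii). If $d>0$, its fibre is a theory of order $m$ by Lemma \ref{basic},\,iii), so by induction it is $\nu_mE$ with $\pd(yE)=d-1\le m$. By the first paragraph, $\nu_mE\to\nu_mP$ comes from a map $g:E\to P$. As $yg$ is injective, Lemma \ref{basic},\,iv) gives $F\simeq\nu_m\cofib(g)$.
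\end{proof}

\begin{prop}\label{notfull}
If $\nu_m$ is full, it is injective on isomorphism classes. If it is injective on isomorphism classes, then $\Ph^{m+1}=0$.
\end{prop}

\begin{proof}
The first claim holds because $\nu_m$ is conservative. For the second, resolve $E\in\Th$ and put $W:=\fib(\rho_{m+1})$ and $\tilde W:=\fib(\tilde\rho_{m+1})$. The object $\tilde W$ is connective and maps to zero in $hE_{m+1}$, so $\tilde W\to h_{\ge 0}E$ factors through $h_{\ge 0}W$. Since $\tau_{\le m-1}\tilde W\simeq\nu_mE$, the map $\nu_mW\to\nu_mE$ has a section. By Lemma \ref{basic},\,iv),
\[ \nu_mW\simeq\nu_m(E\oplus\Sigma^{-1}E_{m+1}). \]
By assumption, $E$ is then a retract of $W$. But $W$ is an extension of $m+1$ pure projectives, so Lemma \ref{kernel},\,iii) applies.
\end{proof}

\section{Geometric results}\label{geometric}

Let $k$ be an uncountable field, $K$ an algebraic closure and $\Lambda$ a prime field, whose characteristic may equal that of $k$. Let
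\[ M:\SH(k)\to\DM:=\DM(K,\Lambda) \]
be base change followed by the motive functor. It is symmetric monoidal and preserves colimits and compact objects. We write $\otimes$ and $\one$ for both monoidal structures.

We use the following standard facts \cite{mvw,cancel,deglise}. For $X,Y$ smooth and projective over $K$, with $Y$ of pure dimension $d$, and for $q\in\Z$,
\begin{equation}\label{chow}
[M(X),M(Y)(q)[2q+s]]=\begin{cases}\CH^{d+q}(X\times Y)\otimes\Lambda& s=0,\\ 0& s>0,\end{cases}
\end{equation}
and for $s=0$ composition is that of correspondences. Moreover, compatibly with products,
\begin{equation}\label{milnor}
[\Lambda,\Lambda(q)[q+s]]=\begin{cases}K^M_q(K)\otimes\Lambda& s=0,\\ 0& s>0,\end{cases}
\end{equation}
where $K^M_q=0$ for $q<0$.

Given maps $u_i:C_i\to\one$ for $i\in I$ and a finite subset $J\subseteq I$, write $u_J:C_J\to\one$ for the tensor product of the $u_i$ with $i\in J$. In particular $u_\emptyset=\id_\one$.

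\begin{prop}\label{family}
Let $I$ be a set with $|I|\le|k|$. There are maps $u_i:C_i\to\one$, $i\in I$, between compact objects of $\SH(k)$ whose images in $\DM$, denoted by the same letters, have the following properties.
\begin{itemize}
\item[a)] $[C_J,\Sigma^sC_{J'}]=0$ for all finite $J,J'\subseteq I$ and all $s>0$.
\item[b)] For every finite $J\subseteq I$, the map $u_J$ does not lie in $\sum_{i\notin J}u_i\circ[C_J,C_i]$.
\item[c)] Let $A:=\Lambda\langle x_i\,|\,i\in I\rangle$ be the free associative algebra and $D(A)$ the derived $\infty$-category of right $A$-modules. There is a colimit preserving functor $G:\DM\to D(A)$ with $G(\one)=G(C_i)=A$ such that $G(u_i)$ is left multiplication by $x_i$.
\end{itemize}
\end{prop}

\begin{proof}
We first reduce c) to a statement about ordinary categories. Let $\Nh\subseteq\DM$ consist of the finite sums of $\one$ and the $C_i$. The functor $\DM\to\Dh(\Nh)$, $E\mapsto\map(-,E)$, preserves colimits. If a) holds, it restricts to the Yoneda embedding on $\Nh$. So it suffices to find an additive functor $q$ from $\Ho(\Nh)$ to free $A$-modules with $q(\one)=q(C_i)=A$ and $q(u_i)=x_i$, and to extend it to $\Dh(\Nh)$. Note also that $k$ has transcendence degree $|k|$ over its prime field.

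\smallskip
{\em The case $\Lambda=\Q$.} Choose algebraically independent elements $t_i\in k$. Let $u_i:S^{-1,-1}\to\one$ be the desuspension of $t_i:S^0\to(\G_m,1)$. Then a) follows from \eqref{milnor}, and $u_J$ is, up to sign, the symbol of the $t_j$ with $j\in J$.

For b), let $r=|J|$ and complete the $t_i$ to a transcendence basis of $K$. Extending a monomial valuation, we get a valuation $v:K^\times\to\Q^J$, for a lexicographic order on $\Q^J$, such that the $v(t_j)$ with $j\in J$ form the standard basis and $v(t_i)=0$ for $i\notin J$. For $a\neq 0,1$, either one of $v(a)$, $v(1-a)$ vanishes or the two are equal. Hence
\[ \{a_1,\ldots,a_r\}\mapsto\det(v(a_1),\ldots,v(a_r)) \]
defines a homomorphism $K^M_r(K)\otimes\Q\to\Q$. It sends $u_J$ to $\pm 1$ and kills all multiples of $\{t_i\}$ for $i\notin J$. This proves b).

All $C_i$ are the same object $C$, and $[\one,\one]=[C,C]=\Q$, $[\one,C]=0$, $[C,\one]=K^\times\otimes\Q$. So any linear map $K^\times\otimes\Q\to A$ with $t_i\mapsto x_i$ defines $q$.

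\smallskip
{\em The case $\Lambda=\F_\ell$.} Choose surfaces $X_i\subseteq\Pa^3_k$ of degree $4\ell$ such that the coefficients of all their equations, taken together, are algebraically independent. They are smooth. Let $\xi_i$ be the hyperplane class. The Noether--Lefschetz theorem, proved in all characteristics by P.~Deligne \cite{deligne}, says that the Picard group of the geometric generic surface of degree at least $4$ in $\Pa^3$ is generated by the hyperplane class. So over any algebraically closed field containing the coefficients of $X_i$ we have $\Pic(X_i)=\Z\xi_i$, and
\begin{equation}\label{nl}
\text{every $1$-cycle on $X_i$ has degree divisible by $\ell$.}
\end{equation}

Let $V_i$ be the kernel of $\mathcal{O}^4\to\mathcal{O}(1)$ on $X_i$. The map $V_i\subseteq X_i\times\A^4\to\A^4$ induces a map of Thom spaces $\mathrm{Th}(V_i)\to S^{8,4}$. Let
\[ u_i:C_i:=\Sigma^{-8,-4}\Sigma^\infty\mathrm{Th}(V_i)\to\one \]
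be its desuspension. The Thom isomorphism identifies the motive of $C_i$ with $M(X_i)(-1)[-2]$. It identifies $u_i$ with the Euler class $\xi_i$ of $\mathcal{O}^4/V_i$, up to a sign which plays no role. Now a) follows from \eqref{chow}.

Assume that b) fails for $J$. Put $X_J:=\prod_{j\in J}X_j$ and $r:=|J|$. By \eqref{chow} there is, over $K$, a relation
\begin{equation}\label{relation}
\prod_{j\in J}\xi_j=\sum_{i\in B}p_*(\xi_i\cdot\gamma_i)+\ell\delta\quad\text{in }\CH^r(X_J),
\end{equation}
where $B\subseteq I\setminus J$ is finite, $\gamma_i\in\CH^{r+1}(X_J\times X_i)$ and $p$ is the projection to $X_J$. For $J=\emptyset$ this contradicts \eqref{nl}. For $J\neq\emptyset$ we will specialize the $X_j$ with $j\in J$ to a surface containing a line, keeping the other $X_i$ generic.

Over the algebraic closure of the prime field of $k$, a general surface $X^\circ$ of degree $4\ell$ with equation $w_0f+w_1g=0$ is smooth. Away from the line $\lambda=\{w_0=w_1=0\}$ this is Bertini's theorem, since the linear system defines an immersion there. Along $\lambda$ it holds because $f$ and $g$ have no common zero on $\lambda$.

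Let $t_1,\ldots,t_N$ be the coefficients of the $X_j$ with $j\in J$, and $a_1,\ldots,a_N$ the corresponding coefficients of $r$ copies of $X^\circ$. Put $z:=t_1-a_1$. The element $z$, the elements $(t_s-a_s)/z$ for $s\ge 2$ and the coefficients of the $X_i$ with $i\notin J$ are algebraically independent. Complete them to a transcendence basis of $K$, and let $K'\subseteq K$ be the algebraic closure of the field generated by all its members other than $z$. Then $t_s\in a_s+zK'[z]$ for all $s$, and the $X_i$ with $i\notin J$ are defined over $K'$.

The relation \eqref{relation} holds over a finite extension of $K'(z)$. Choose a discrete valuation ring of that extension lying over $K'[z]_{(z)}$. Its residue field is $K'$. Over this ring all our surfaces have smooth projective models, with special fibre $X^\circ$ for $j\in J$ and $X_i$ for $i\notin J$. Specialization of Chow groups commutes with products, pull-back and proper push-forward \cite[Section 20.3]{fulton}. So a relation of the form \eqref{relation} holds over $K'$ with $X_J$ replaced by $(X^\circ)^r$. Restrict it to $\lambda^r$ and take degrees. The left hand side gives $1$. The $i$-th summand on the right gives the degree of the $1$-cycle on $X_i$ obtained by pushing forward $\gamma_i|_{\lambda^r\times X_i}$. By \eqref{nl} we get $1\in\ell\Z$. This contradiction proves b).

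Finally, for $|J|\le 1$ the vector space $[C_J,\one]$ has basis $u_J$, because $\Pic(X_i)=\Z\xi_i$. For $g:C_J\to C_{J'}$ with $|J|,|J'|\le 1$, define $c(g)\in\Lambda$ by $u_{J'}g=c(g)u_J$. Then $c$ is linear and multiplicative, and by b) we have $c(g)=0$ unless $J'\subseteq J$. Therefore we get the required functor by putting $q(g):=c(g)x_i$ if $(J,J')=(\{i\},\emptyset)$, and $q(g):=c(g)$ otherwise.
\end{proof}

\section{Negative results}\label{negative}

We keep the notation of Section \ref{geometric}. Fix $n\le n(\Spec(k))$, possibly infinite. Let $I$ be a disjoint union of sets $I_j$ with $|I_j|=\aleph_j$, where $j$ runs through the integers with $0\le j\le n$. Choose maps $u_i$ as in Proposition \ref{family}. For $B\subseteq I$ define in $\SH(k)$
\[ Q(B):=\cofib\Big(\bigoplus_{i\in B}C_i\to\one\Big),\qquad P(B):=\bigoplus_{J\subseteq B\text{ finite}}Q(J). \]
Then $Q(B)$ is the filtered colimit of the compact objects $Q(J)$. So, putting $Q_j:=Q(I_j)$, the second map in the cofibre sequence
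\[ P(I_j)\to Q_j\stackrel{\phi_j}{\longrightarrow}R_j \]
is phantom. Every tensor product of objects $Q(B)$ receives a canonical map from $\one$. An infinite tensor product means the colimit of the finite ones along these maps. A map between such objects is {\em unital} if it respects the maps from $\one$ up to homotopy.

The next two statements take place in $\DM$.

\begin{lemma}\label{indep}
Let $B_0,B_1,\ldots$ be a finite or infinite sequence of disjoint subsets of $I$, and let $J\subseteq I$ be finite and disjoint from all of them. Then $C_J\stackrel{u_J}{\longrightarrow}\one\to\bigotimes_sQ(B_s)$ is non-zero.
\end{lemma}

\begin{proof}
As $C_J$ is compact, we may assume that $B:=\bigcup_s B_s$ is finite. The fibre of $\one\to\bigotimes_sQ(B_s)$ has a finite filtration whose first step is $\bigoplus_{i\in B}C_i$, mapping to $\one$ by the $u_i$. The other subquotients are sums of objects $\Sigma^{|J'|-1}C_{J'}$ with $|J'|\ge 2$. By Proposition \ref{family},\,a), a lift of $u_J$ to this fibre would factor through the first step. This is excluded by Proposition \ref{family},\,b).
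\end{proof}

Write $\phi_{<j}:Q_{<j}\to R_{<j}$ for $\phi_0\otimes\cdots\otimes\phi_{j-1}$, so that $\phi_{<0}=\id_\one$. Put $Q_{\ge j}:=\bigotimes_{s\ge j}Q_s$.

\begin{prop}\label{unital}
Let $r\le n+1$ be finite and let $\theta:Q_{<r}\to Q_{<r}\otimes Q_{\ge r}$ be unital. Then $(\phi_{<r}\otimes\id)\circ\theta\neq 0$.
\end{prop}

\begin{proof}
Assume the contrary. By descending induction on $j=r,\ldots,0$ we construct elements $i_s\in I_s$ for $j\le s<r$ and a unital map
\[ \theta_j:Q_{<j}\to Q_{<j}\otimes Y_j,\qquad Y_j:=\Big(\bigotimes_{j\le s<r}Q(I_s\setminus\{i_s\})\Big)\otimes Q_{\ge r}, \]
such that, with $J_j:=\{i_j,\ldots,i_{r-1}\}$,
\begin{equation}\label{induct}
\big((\phi_{<j}\otimes\id)\circ\theta_j\big)\otimes u_{J_j}=0.
\end{equation}
For $j=0$ this contradicts Lemma \ref{indep}. We start with $\theta_r:=\theta$.

Assume that $\theta_{j+1}$ is given. Call $B\subseteq I_j$ {\em small} if $|B|<\aleph_j$. The small subsets form an $\aleph_j$-filtered poset, over which $Q_j=\colim Q(B)$ and $P(I_j)=\colim P(B)$. Put
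\[ U:=Q_{<j}\otimes C_{J_{j+1}},\qquad Z:=R_{<j}\otimes Y_{j+1}. \]
The objects $Q_{<j}$ and $U$ are $\aleph_j$-compact: they are colimits of compact objects indexed by the finite subsets of $I_0\cup\cdots\cup I_{j-1}$, of which there are fewer than $\aleph_j$. So for a sufficiently large small $B$, the restriction of $\theta_{j+1}$ to $Q_{<j}$ lifts to a unital map
\[ \alpha:Q_{<j}\to Q_{<j}\otimes Q(B)\otimes Y_{j+1}. \]
Compose $\alpha$ and $\theta_{j+1}$ with $\phi_{<j}\otimes\id$ and tensor the results with $u_{J_{j+1}}$. After reordering the factors, this gives maps
\[ \beta:U\to Z\otimes Q(B),\qquad\gamma:U\otimes Q_j\to Z\otimes Q_j, \]
and $\beta$ lifts $\gamma|_U$. Equation \eqref{induct} for $j+1$ says that $(\id_Z\otimes\phi_j)\circ\gamma=0$. Hence $\gamma$ lifts to $\gamma':U\otimes Q_j\to Z\otimes P(I_j)$. Since $U$ is $\aleph_j$-compact, after enlarging the small set $B$ the map $\gamma'|_U$ factors through a map $U\to Z\otimes P(B)$ which lifts $\beta$.

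Choose $i_j\in I_j\setminus B$, and let $\theta_j$ be $\alpha$ followed by the map induced by $Q(B)\to Q(I_j\setminus\{i_j\})$. Let $\pi:P(I_j)\to Q(I_j\setminus\{i_j\})$ be the canonical map on the summands $Q(J)$ with $i_j\notin J$, and zero on the others. As $i_j\notin B$, we have
\[ \big((\phi_{<j}\otimes\id)\circ\theta_j\big)\otimes u_{J_{j+1}}=(\id_Z\otimes\pi)\circ\gamma'|_U. \]
The right hand side extends over $U\otimes Q_j$, and $C_{i_j}\to\one\to Q_j$ is null. So this map vanishes after tensoring with $u_{i_j}$, which is \eqref{induct} for $j$.
\end{proof}

\begin{theorem}\label{phantoms}
There is a map $\psi$ in $\SH(k)$ with $M(\psi)\neq 0$ such that $\psi\in\Ph^r$ for every finite $r\le n+1$.
\end{theorem}

\begin{proof}
Let $E:=\bigotimes_jQ_j$ and $\psi_r:=\phi_{<r}\otimes\id:E\to R_{<r}\otimes Q_{\ge r}$. This is a composite of $r$ maps $\id\otimes\phi_j\otimes\id$, each of which is phantom by Lemma \ref{basic},\,v). If $n$ is finite, take $\psi:=\psi_{n+1}$ and apply Proposition \ref{unital} with $\theta=\id$.

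If $n=\infty$, put $W_r:=\fib(\psi_r)$ and define $\psi$ by a cofibre sequence
\[ \bigoplus_{r\ge 1}W_r\stackrel{p}{\longrightarrow}E\stackrel{\psi}{\longrightarrow}E'. \]
Then $\psi$ factors through every $\psi_r$. Assume that $\psi$ vanishes in $\DM$, so that $p$ has a section $\sigma$ there. As $\one$ is compact, $\sigma|_\one$ factors through $\bigoplus_{r\le N}W_r$ for some $N$. Let $\varepsilon$ be the projector onto this summand. Then $\theta:=p\varepsilon\sigma$ is a unital endomorphism of $E$. Since $\psi_N$ factors through $\psi_r$ for $r\le N$, we have $\psi_N\theta=0$. Restricting $\theta$ to $Q_{<N}$ contradicts Proposition \ref{unital}.
\end{proof}

We turn to non-representable theories, and assume from now on that $n$ is finite. Let $V$ be the space of finitely supported functions $I_0\times\cdots\times I_n\to\Lambda$. Make it a right $A$-module by letting $x_i$, for $i\in I_j$, act as multiplication by the characteristic function of $\{b\,|\,b_j=i\}$. The subspaces
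\[ V_J:=\{v\in V\,|\,vx_i=0\text{ for all }i\in J\} \]
form an inverse system indexed by the finite subsets $J\subseteq I$.

\begin{lemma}\label{lim}
$\lim\nolimits^{n+1}_JV_J\neq 0$.
\end{lemma}

\begin{proof}
View the restriction map $\Lambda^{(I_j)}\to\Lambda^{J\cap I_j}$ as a complex in degrees $0$ and $1$. The tensor product of these complexes over $0\le j\le n$ is a resolution of $V_J$, natural in $J$. Its term of degree $s$ is the sum, over $D\subseteq\{0,\ldots,n\}$ with $|D|=s$, of the spaces of all maps
\[ \prod_{j\in D}(J\cap I_j)\to\Lambda^{(\prod_{j\notin D}I_j)}. \]
As a system in $J$, such a space is a product, over $b\in\prod_{j\in D}I_j$, of systems which are constant on the cofinal set of those $J$ containing all coordinates of $b$, and zero elsewhere. So it has no higher limits. It follows that $\lim^{n+1}V_J$ is the space of all functions on $I_0\times\cdots\times I_n$ modulo the sums $g_0+\cdots+g_n$, where $g_j$ has finite support on every line in the $j$-th direction.

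Consider such a sum. There are fewer than $\aleph_n$ lines in the $n$-th direction, so there is $b_n\in I_n$ with $g_n(-,\ldots,-,b_n)=0$. In the same way there is $b_{n-1}\in I_{n-1}$ with $g_{n-1}(-,\ldots,-,b_{n-1},b_n)=0$, and so on. The sum vanishes at $(b_0,\ldots,b_n)$. Hence the class of the constant function $1$ is non-zero.
\end{proof}

Put $\Gamma:=GM:\SH(k)\to D(A)$, with $G$ as in Proposition \ref{family},\,c).

\begin{theorem}\label{nonrep}
Let $m\ge 1$ and $n=m+1$. There are $Q,Z\in\SH(k)$ and a cofibre sequence $\nu_mZ\to F\to\nu_mQ$ such that $\Gamma_!F$ is not equivalent to $\nu_mX$ for any $X\in D(A)$.
\end{theorem}

\begin{proof}
The sum of the right ideals $x_iA\cong A$ is direct. So $\Gamma Q(B)$ is the module $A/\sum_{i\in B}x_iA$, placed in degree $0$, and it is compact if $B$ is finite. Put $Q:=Q(I)$. The bar resolution of the filtered colimit $yQ=\colim_JyQ(J)$ comes from a resolution $Q=E_0\to E_1\to\cdots$ in which every $P_s$ is a sum of objects $Q(J)$ with $J$ finite. So $\Gamma P_s$ is pure projective and concentrated in degree $0$. By Lemma \ref{basic},\,v), $\Gamma E_\bullet$ is a resolution of $\Gamma Q$, and \eqref{syz} shows that $\Gamma E_s$ is concentrated in homological degree $s$. Put $Z:=\Sigma^{-2}E_{m+2}$. As $m\ge 1$, we have $H_0(\Gamma Z)=0$.

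\smallskip
{\em Construction of $F$.} The object $Q$ is an extension of two pure projectives, so $\rho_2=0$ by Lemma \ref{kernel},\,iii). The composite of $\tilde\rho_2$ with $h_{\ge 2}E_2\to h_{\ge 1}E_2$ lifts $h_{\ge 0}\rho_2=0$, so it is null by uniqueness of lifts. The map $g:E_2\to E_{m+2}$ is phantom. By \eqref{yoneda}, the composite of $\tilde\rho_{m+2}$ with $h_{\ge m+2}E_{m+2}\to h_{\ge 2}E_{m+2}$ equals
\[ h_{\ge 0}Q\stackrel{\tilde\rho_2}{\longrightarrow}h_{\ge 2}E_2\to h_{\ge 1}E_2\stackrel{g^{(1)}}{\longrightarrow}h_{\ge 2}E_{m+2}, \]
and is therefore null. Hence $\tilde\rho_{m+2}$ factors through a map
\[ e:h_{\ge 0}Q\to\Sigma^{-1}h_{[2,m+1]}E_{m+2}=\Sigma\nu_mZ. \]
By \eqref{proj}, $e$ vanishes on $h_{\ge 0}P_0$, which maps onto all homotopy groups of $h_{\ge 0}Q$. So $\pi_me=0$. Since the target of $e$ is $m$-truncated, $e$ vanishes on $h_{\ge m}Q$ and factors through a map $\bar e:\nu_mQ\to\Sigma\nu_mZ$. Put $F:=\fib(\bar e)$.

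\smallskip
{\em The map $\Gamma_!\bar e$ is non-zero.} We have $h_{\ge 0}\Gamma Q=\colim_Jh_{\ge 0}\Gamma Q(J)$ and $(yV)(\Gamma Q(J))=V_J$. So Lemma \ref{lim} gives
\[ [h_{\ge 0}\Gamma Q,\Sigma^{m+2}yV]=\lim\nolimits^{m+2}_JV_J\neq 0. \]
The fibre of $\Gamma_!\tilde\rho_{m+2}$ is an iterated extension of the $\Sigma^sh_{\ge 0}\Gamma P_s$ with $s\le m+1$. By \eqref{proj}, every element of the displayed group factors through $\Gamma_!\tilde\rho_{m+2}$. So this map is non-zero, and hence so are $\Gamma_!e$ and $\Gamma_!\bar e$.

\smallskip
{\em Conclusion.} Assume that $\Gamma_!F\simeq\nu_mX$. We get a cofibre sequence
\[ \nu_m\Gamma Z\to\nu_mX\stackrel{p}{\longrightarrow}\nu_m\Gamma Q\stackrel{\Gamma_!\bar e}{\longrightarrow}\Sigma\nu_m\Gamma Z. \]
Evaluating $\pi_0$ at $A$ shows that $p$ induces an isomorphism of $A$-modules $H_0X\cong\Gamma Q$. Let $A\to X$ correspond to the class of $1$. Its composite with each $x_i:A\to A$ is null, so it extends to a map $\sigma:\Gamma Q\to X$. Consider the endomorphism $\theta:=p\circ\nu_m\sigma$ of $\nu_m\Gamma Q$. The endomorphism $\pi_0\theta$ of the cohomological functor $y\Gamma Q$ is the identity at $A$, and this functor vanishes at $\Sigma^iA$ for $i\neq 0$. Since $A$ generates $D(A)^c$ as a thick subcategory, $\pi_0\theta$ is an isomorphism by the five lemma. By Lemma \ref{basic},\,ii), $\theta$ is an equivalence. But $\Gamma_!\bar e\circ\theta=0$, so $\Gamma_!\bar e=0$, a contradiction.
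\end{proof}

\begin{proof}[Proof of Theorem \ref{3}]
Write $M\simeq\Psi\Phi$ with $\Phi:\SH(k)\to\Th$ and $\Psi:\Th\to\DM$. For $\psi$ as in Theorem \ref{phantoms}, the map $\Phi\psi$ is non-zero, and it lies in the required powers of $\Ph$ by Lemma \ref{basic},\,v). Now let $m<n(\Spec(k))$ and take $F$ as in Theorem \ref{nonrep}. By Lemma \ref{basic},\,i) and v), $\Phi_!F$ is a theory of order $m$ on $\Th^c$. An equivalence $\Phi_!F\simeq\nu_mE$ would give $\Gamma_!F\simeq\nu_m(G\Psi E)$, which is impossible.
\end{proof}

\section{Results over a base scheme}\label{motivic}

Let $S$ be as in the Introduction. We use the definition of $\SH(S)$ from \cite[Appendix C]{hoyois}, in which $Sm/S$ consists of the smooth $S$-schemes of finite presentation. It agrees with the usual one for $S$ noetherian of finite dimension. We need three facts from {\em loc.\ cit.} The objects $\Sigma^{p,q}\Sigma^\infty X_+$ with $X\in Sm/S$ are compact generators. The localization theorem holds, so that $\SH(S)\simeq\SH(S_{red})$. Finally, $\SH$ is continuous: over the limit of a cofiltered system of quasi-compact quasi-separated schemes with affine transition maps, the group of maps from a compact object to any object, both coming from a finite stage, is the colimit of the corresponding groups at the finite stages.

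We may thus assume that $S$ is reduced. Let $\Th$ be one of $\SH(S)$, $\SH(S)_{(\ell)}$, $\SH(S)^\wedge_\ell$ and $\SH(S)_\Q$, and let $L:\SH(S)\to\Th$ be the localization functor. The first part of the next result extends the count of \cite[Theorem 1]{ns}. The second is a standard consequence, cf.\ \cite{simson}.

\begin{prop}\label{count}
The category $\Th$ is compactly generated, and $\Ho(\Th^c)$ is equivalent to a category with at most $\kappa:=\kappa(S)$ morphisms. If $\kappa=\aleph_n$ with $n$ finite, then every cohomological functor on $\Th^c$ has projective dimension at most $n+1$.
\end{prop}

\begin{proof}
Say that a compactly generated category {\em has size $\le\kappa$} if it has a set of at most $\kappa$ compact generators, with at most $\kappa$ maps between any two of their shifts. Adjoining cones and retracts countably often, we see that its compact objects then satisfy the stated bound.

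If $\Spec(R)\subseteq S$ is open, then $R$ embeds into the finite product of its generic residue fields, so $|R|\le\kappa$. Hence $Sm/S$ is equivalent to a category with at most $\kappa$ morphisms. In presheaves of spectra on $Sm/S$, the graded group of maps from $\Sigma^\infty X_+$ to $\Sigma^\infty Y_+$ is a sum of copies of the stable stems indexed by $\Hom_S(X,Y)$. So this category has size $\le\kappa$. Motivic $S^1$-spectra form its quotient by a localizing subcategory generated by compact objects, namely those expressing Nisnevich excision and $\A^1$-invariance. By \cite[Theorem 2.1]{neemanloc}, maps between the images of compact objects are computed in the Verdier quotient of the compact objects. So the quotient has size $\le\kappa$. Maps between the generators of $\SH(S)$ are sequential colimits, along $\Pa^1$-suspension, of such groups of maps \cite[Corollary 2.22]{robalo}. So $\SH(S)$ has size $\le\kappa$. Localizing at $\ell$ or rationalizing tensors these groups with $\Z_{(\ell)}$ or $\Q$. Finally, $\SH(S)^\wedge_\ell$ is compactly generated by the objects $C/\ell$ with $C\in\SH(S)^c$, and maps between these are the same as in $\SH(S)$.

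Now let $\kappa=\aleph_n$ and let $H\in\Ah$ be cohomological. Every element of $H$ lies in a cohomological subfunctor with at most $\kappa$ elements: alternately close under all maps and adjoin the preimages required for exactness, countably often. Cohomological functors are closed under extensions, filtered colimits and quotients by cohomological subfunctors. So $H$ has a continuous well-ordered filtration whose subquotients are cohomological with at most $\kappa$ elements. Each subquotient $H'$ is a colimit of representable functors $yC_\alpha$ over a directed set of cardinality at most $\aleph_n$. Then $\Ext^s_\Ah(H',N)=\lim^sN(C_\alpha)$, and derived limits over such a set vanish for $s>n+1$ \cite{goblot}. A bound on projective dimension passes from the subquotients of a continuous well-ordered filtration to its union \cite[Proposition 3]{auslander}, so $\pd(H)\le n+1$.
\end{proof}

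\begin{lemma}\label{generic}
Let $k$ be the residue field at a generic point of $S$. Put $\Lambda:=\Q$ if $\Th=\SH(S)_\Q$ and $\Lambda:=\F_\ell$ otherwise. Then $M:\SH(k)\to\DM(K,\Lambda)$ factors through $\Th$ by colimit preserving functors.
\end{lemma}

\begin{proof}
Let $f:\Spec(k)\to S$ be the inclusion. Since $f^*$ preserves compact objects, $f_*$ preserves colimits. As $S$ is reduced, $\Spec(k)$ is the limit of its affine open neighbourhoods $U$. For $C\in\SH(S)^c$ and $E\in\SH(k)$, continuity gives
\[ [f^*C,f^*f_*E]=\colim_U[C\wedge U_+,f_*E]=[f^*C,E]. \]
Every smooth $k$-scheme of finite type spreads out over some $U$, so the objects $f^*C$ generate $\SH(k)$. Hence $f^*f_*\simeq\id$. By the choice of $\Lambda$, the functor $Mf^*$ kills the kernel of $L$, so $Mf^*\simeq\Psi L$ for a colimit preserving functor $\Psi$. Then $\Psi\circ Lf_*\simeq M$.
\end{proof}

Over a countable base we need one more phantom map.

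\begin{lemma}\label{onephantom}
If $\Th$ is $\SH(S)$, $\SH(S)_{(\ell)}$ or $\SH(S)^\wedge_\ell$, then $\Ph\neq 0$.
\end{lemma}

\begin{proof}
In $\SH(S)$, form the cofibre sequence $\bigoplus_r\one/\ell^r\to\one/\ell^\infty\stackrel{\phi}{\to}E$. The map $\phi$ is phantom, and hence so is $L\phi$. Choose a geometric point $\Spec(K)\to S$. The composite of $\SH(S)\to\DM(K,\Z)$ and $\mathrm{RHom}(\Z,-):\DM(K,\Z)\to D(\Z)$ preserves colimits and sends $\one$ to $\Z$. It takes the first map of the sequence to $\bigoplus_r\Z/\ell^r\to\Z/\ell^\infty$, which has no section. So $\phi\neq 0$. Since $L$ is fully faithful on $\ell$-power torsion objects, $L\phi\neq 0$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorems \ref{1} and \ref{2}]
Put $n:=n(S)$. If $n$ is finite, Propositions \ref{count}, \ref{upper} and \ref{notfull} show that the inequalities in Theorem \ref{1} are sufficient. Together with Lemma \ref{kernel},\,ii), they also show that $\Ph^{n+2}=0$ and that the pure global dimension is at most $n+1$.

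If $n\ge 1$, choose a generic point whose residue field has cardinality $\kappa(S)$. By Lemma \ref{generic}, Theorem \ref{3} applies to $\Th$. It shows that $\nu_m$ is not essentially surjective for $m<n$, that $\Ph^{n+1}\neq 0$ for finite $n$, and that $\bigcap_r\Ph^r\neq 0$ for $n=\infty$. If $n=0$, then $\Ph\neq 0$ by Lemma \ref{onephantom}.

So in all cases $\Ph^r\neq 0$ for every finite $r\le n+1$. By Proposition \ref{notfull}, $\nu_m$ is neither full nor injective on isomorphism classes for $m\le n$. By Lemma \ref{kernel},\,ii), it is not faithful for $m\le n+1$. Finally, if $n$ is finite, a non-zero map $E\to E'$ in $\Ph^{n+1}$ lifts to a non-zero map $h_{\ge 0}E\to h_{\ge n+1}E'$, so $\pd(yE)\ge n+1$ by Lemma \ref{kernel},\,i).
\end{proof}

\begin{remark}
For $\Th=\SH(S)_\Q$ and $n(S)=0$, the proof gives all assertions except those that amount to the existence of a non-zero phantom map. We do not claim that such a map exists.
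\end{remark}

\end{document}
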